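# Correlation contributions to cohesive energies of semiconductors at polylogarithmic cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled-cluster calculations of cohesive energies, by local increments or by k-point sampling, approach the infinite crystal only algebraically. We prove that this limitation can be removed. We treat the converged singles-and-doubles (CCSD) equations of a three-dimensional insulator in a fixed localized basis, with the unscreened Coulomb interaction. If the solution is reached by a linearly stable iteration, a graded mesh of $N_q$ momentum transfers gives the correlation energy per cell with error at most $C\exp(-cN_q^{1/4})$. Accuracy $\varepsilon$ then costs a power of $\log(1/\varepsilon)$ operations. The stability condition does not require weak coupling, and we prove that weak coupling implies it. No new numerical cohesive energies are reported.

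## I. Introduction

The correlation part of a cohesive energy can be obtained from CCSD wave functions in two ways. The method of increments [1] adds contributions from localized bonds and from pairs and triples of bonds, each computed in a finite cluster. Paulus, Fulde and Stoll [2] applied it to twelve cubic III-V compounds and recovered about 92% of the measured cohesive energies. They estimated the truncation and cluster errors together at 2% of the correlation energy. They also argued that omitting pairs beyond a distance $R$ leaves an error of order $R^{-3}$. Later local schemes are reviewed in Ref. [3].

The second way samples the Brillouin zone with a uniform mesh of $N_k$ points. Li *et al.* [4] recently reached $N_k=216$ and, after extrapolation, 96–97% of the cohesive energies of BN and BP. The cost grows as $N_k^4$ and the error falls as $N_k^{-1}$, again the inverse volume. Xing and Lin [5,6] proved this rate for the doubles theory (CCD) after a fixed number of iterations. For converged CCD they need further assumptions, including control of the regularity of the iterates.

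Structure-factor interpolation [7] and, at second order, singularity subtraction [8] reduce the finite-size error. Exponential convergence is known for the exchange energy [9]. We know of no published proof of more than algebraic convergence for a coupled-cluster energy of a Coulomb crystal.

Here we prove such a result for converged CCSD. We first show that the amplitudes are analytic in the momentum transfer, on the scale of its distance from the Coulomb singularity. We then represent them by polynomials on a mesh refined geometrically towards that point.

The mesh is borrowed from $hp$ finite elements [10], and nested refinement has been used for the exchange singularity [11]. The contour argument adapts the distortion method of Ref. [12], and the auxiliary norm of Section IV is that of real interpolation [13]. The new ingredients are norms in which all CCSD contractions preserve analyticity without loss, and the passage from stability to analyticity.

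Section II describes the Hartree-Fock reference. Section III gives the correlation equations and the bounds on their terms. The main theorems are proved and discussed in Section IV, and Section V concludes.

## II. Hartree-Fock reference

Let $\mathbb L$ be the Bravais lattice, $v_c$ the cell volume and $\mathbb L^*$ the reciprocal lattice. Integrals over momenta are normalized averages over the zone $\mathbb R^3/\mathbb L^*$. Each cell carries finitely many orthonormal orbitals $\phi_p(\mathbf r)=\phi_\mu(\mathbf r-\mathbf x_p)$, where $\mu$ is a band label and $\mathbf x_p\in\mathbb L$. Occupied orbitals (block o) are written $i,j,k$, virtual ones (block v) $a,b,c$, and general ones $p,q,r,s,m,n$.

The Fock matrix $F$ is Hermitian and translation invariant. It has no ov elements, and its virtual spectrum lies above its occupied spectrum by a gap $\Delta>0$. We assume

$$|\phi_\mu(\mathbf r)|\le Ce^{-\gamma|\mathbf r|},\qquad |F(p,q)|\le Ce^{-\gamma|\mathbf x_p-\mathbf x_q|}.\tag{1}$$

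This is the usual Wannier description of an insulator [14]. No point symmetry is needed, so polar compounds are included. As in Refs. [5,6], the Hartree-Fock data are taken as given. The letters $C,c$ denote positive constants that may depend on the crystal and the basis.

A translation-invariant array $A(pq,rs)$ is written $A_{\alpha\beta}(\mathbf z)$, with $\mathbf z=\mathbf x_q-\mathbf x_s$. The label $\alpha$ contains the bands of $p,q$ and $\mathbf u=\mathbf x_p-\mathbf x_q$. The label $\beta$ contains the bands of $r,s$ and $\mathbf v=\mathbf x_r-\mathbf x_s$. One-body matrices are written $M_\alpha$. We work with

$$\hat A_{\alpha\beta}(\mathbf q)=\sum_{\mathbf z}A_{\alpha\beta}(\mathbf z)e^{-\mathrm i\mathbf q\cdot\mathbf z}.$$

Let $\rho_\alpha=\phi_p^*\phi_q$ with $\mathbf x_q=0$. The Coulomb integrals $g(pq,rs)=(pq|rs)$ have the transform

$$\hat g_{\alpha\beta}(\mathbf q)=\frac{4\pi}{v_c}{\sum_{\mathbf Q\in\mathbf q+\mathbb L^*}}^{\!\!\prime}\ \frac{\hat\rho_\alpha(-\mathbf Q)\hat\rho_\beta(\mathbf Q)}{\mathbf Q\cdot\mathbf Q}.\tag{2}$$

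The prime omits $\mathbf Q=0$, as in periodic codes. The value of an array at $\mathbf q=0$ is therefore a separate datum, not a limit.

**Norms.** For complex $\mathbf q$ put $\sigma=\operatorname{dist}(\operatorname{Re}\mathbf q,\mathbb L^*)$ and $h=|\operatorname{Im}\mathbf q|$. Choose the unit of length so that $\sigma\le1$. Write $\langle\mathbf u\rangle=1+|\mathbf u|$ and $\ell=|\mathbf u|+|\mathbf v|$. For $0<\kappa\le\kappa_0=\min(1,\gamma/4)$ define

$$D_\kappa=\{\mathbf q:\ h<\kappa\sigma/2\},\qquad D_0=\mathbb R^3\setminus\mathbb L^*.$$

Near each point of $\mathbb L^*$, the domain $D_\kappa$ is a cone. We use the norms

$$\|M\|_\kappa=\sum_\alpha\langle\mathbf u\rangle e^{\kappa|\mathbf u|}|M_\alpha|,\qquad
\|A\|_\kappa=\sum_{\alpha\beta}\ \sup_{\mathbf q\in D_\kappa}w\,e^{(\kappa-h)\ell}\,|\hat A_{\alpha\beta}(\mathbf q)|.\tag{3}$$

The first defines a Banach algebra $\mathcal M$. The second defines three spaces $X,Z_1,Z_2$, with weights

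$$w_X=(1+\sigma|\mathbf u|)(1+\sigma|\mathbf v|),\qquad w_m=\sigma^m\langle\mathbf u\rangle\langle\mathbf v\rangle\quad(m=1,2).$$

For $X$ the supremum also includes the point $\mathbf q=0$, with weight $1+\ell$. The functions are periodic. They are holomorphic if $\kappa>0$, and merely Borel if $\kappa=0$.

Since $\sigma\langle\mathbf u\rangle\le1+\sigma|\mathbf u|\le\langle\mathbf u\rangle$, both $X$ and $Z_1$ are contained in $Z_2$. Let $a_{\alpha\beta}$ be the summand in the $Z_2$ norm. Because $\sigma^{-2}$ is integrable,

$$\langle\mathbf u\rangle\langle\mathbf v\rangle e^{\kappa\ell}\,|A_{\alpha\beta}(\mathbf z)|\le Ca_{\alpha\beta}\quad\text{for all }\mathbf z.\tag{4}$$

For $\mathbf u\in\mathbb L$ and $\mathbf q\in D_\kappa$ we also have

$$|e^{\pm\mathrm i\mathbf q\cdot\mathbf u}-1|\le\min(2,2\sigma|\mathbf u|)\,e^{h|\mathbf u|}\le\frac{4\sigma|\mathbf u|}{1+\sigma|\mathbf u|}\,e^{h|\mathbf u|}.\tag{5}$$

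**Separation of charges.** Let $\delta_\alpha=\delta_{pq}$, and let $\chi$ be a fixed Gaussian of unit charge centred at the origin. By orthonormality, $\rho^\circ_\alpha=\rho_\alpha-\delta_\alpha\chi$ is neutral. Inserting this splitting into Eq. (2) gives

$$\hat g_{\alpha\beta}(\mathbf q)=\delta_\alpha\delta_\beta\hat V(\mathbf q)+\delta_\alpha\hat W_\beta(\mathbf q)+\hat W_\alpha(-\mathbf q)\delta_\beta+\hat g^\circ_{\alpha\beta}(\mathbf q).\tag{6}$$

These functions are holomorphic on $D_{\kappa_0}$, where

$$|\hat V|\le C\sigma^{-2},\qquad|\hat W_\beta|\le C\sigma^{-1}e^{-\gamma|\mathbf v|/2},\qquad|\hat g^\circ_{\alpha\beta}|\le Ce^{-\gamma\ell/2}.\tag{7}$$

To see this, note that $|\rho^\circ_\alpha(\mathbf r)|\le Ce^{-\gamma(|\mathbf u|+|\mathbf r|)/2}$. Neutrality gives $|\hat\rho^\circ_\alpha(\mathbf Q)|\le C|\mathbf Q|e^{-\gamma|\mathbf u|/2}$, and $|\mathbf Q\cdot\mathbf Q|\ge\frac34|\operatorname{Re}\mathbf Q|^2$. This bounds the term of Eq. (2) nearest the origin.

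In the other terms $|\mathbf Q\cdot\mathbf Q|\ge c$. Their sum is bounded by the Cauchy-Schwarz inequality and Parseval's identity, which gives $\sum_{\mathbf Q}|\hat\rho^\circ_\alpha(\mathbf Q)|^2\le Ce^{-\gamma|\mathbf u|}$. At $\mathbf q=0$, Eq. (7) holds without the powers of $\sigma$.

## III. Correlation effects

Let $\tau(a,i)$ be the singles and $t(ai,bj)=t_{ij}^{ab}$ the doubles amplitudes. Define a ring product and two ladder products:

$$\begin{aligned}
(A\cdot B)(pq,rs)&=\textstyle\sum_{mn}A(pq,mn)B(nm,rs),\\
(A\circ B)(pq,rs)&=\textstyle\sum_{mn}A(pm,rn)B(mq,ns),\\
(A\diamond B)(pq,rs)&=\textstyle\sum_{mn}A(pm,ns)B(mq,rn).
\end{aligned}$$

We also need

$$A^x(pq,rs)=A(ps,rq),\qquad A^T(pq,rs)=A(rs,pq),$$

$$(\operatorname{Tr}A)(p,s)=\sum_mA(pm,ms),\qquad A[M](p,q)=\sum_{rs}A(pq,rs)M(s,r).$$

The last sum is evaluated with $\hat A(0)$. The products $MA$ and $AM$ act on the first pair of indices. The dressed integrals $\tilde g$ arise from $g$ by applying $(1-\tau)(\,\cdot\,)(1+\tau)$ to both pairs.

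Put $\bar t=2t-t^x$ and $g_0=g_{ov,ov}$. The closed-shell CCSD equations [15], regrouped as in Ref. [16], are $\Omega_1=\Omega_2=0$, where

$$\begin{aligned}
\Omega_1&=\tilde F_{vo}+2t[\tilde F]-\operatorname{Tr}(t\tilde F)+\operatorname{Tr}(\tilde g_{vv,ov}\cdot\bar t)-\operatorname{Tr}(\bar t\cdot\tilde g_{ov,oo}),\\
\Omega_2&=\tilde g_{vo,vo}+\tilde g_{vv,vv}\circ t+t\circ(\tilde g_{oo,oo}+g_0\circ t)+\mathcal R+\mathcal R^T,\\
\mathcal R&=G_vt-tG_o+I\cdot\bar t-J^x\cdot t-J\diamond t.
\end{aligned}\tag{8}$$

The intermediates are

$$\begin{aligned}
f&=2g[\tau]-\operatorname{Tr}(g\tau),&\tilde F&=(1-\tau)(F+f)(1+\tau),\\
G_v&=\tilde F_{vv}-\operatorname{Tr}(\bar t\cdot g_0),&G_o&=\tilde F_{oo}+\operatorname{Tr}(g_0\cdot\bar t),\\
I&=\tilde g_{vo,ov}+t\cdot g_0-\tfrac12t^x\cdot g_0-\tfrac12t\cdot g_0^x,&J&=\tilde g_{vv,oo}-\tfrac12t\diamond g_0.
\end{aligned}$$

With tr denoting the trace per cell, the correlation energy per cell is

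$$E_{\rm corr}=\operatorname{tr}\operatorname{Tr}(g_0\cdot\bar t)+\operatorname{tr}(f\tau).\tag{9}$$

Table I gives the products in momentum space. They are the supercell expressions with zone sums replaced by integrals. Following Refs. [5,6], we take the resulting equations as the definition of CCSD for the infinite crystal.

**Table I.** Contribution of one component of $A$ and one of $B$ to a product. Contributions with matching band labels are summed. The ring product requires $\mathbf u_B=-\mathbf v_A$.

| Product | Output $(\mathbf u,\mathbf v)$ | Value at $\mathbf q$ |
|---|---|---|
| $A\cdot B$ | $(\mathbf u_A,\ \mathbf v_B)$ | $e^{-\mathrm i\mathbf q\cdot\mathbf u_B}\hat A(\mathbf q)\hat B(\mathbf q)$ |
| $A\cdot B^x$ | $(\mathbf u_A,\ \mathbf v_A+\mathbf u_B+\mathbf v_B)$ | $e^{-\mathrm i\mathbf q\cdot\mathbf u_B}\hat A(\mathbf q)\,B(-\mathbf u_B-\mathbf v_A)$ |
| $A\circ B$ | $(\mathbf u_A+\mathbf u_B,\ \mathbf v_A+\mathbf v_B)$ | $\int e^{\mathrm i\mathbf k\cdot(\mathbf u_B-\mathbf v_B)}\hat A(\mathbf k)\hat B(\mathbf q-\mathbf k)\,d\mathbf k$ |
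| $A\diamond B$ | $(\mathbf u_A+\mathbf u_B,\ \mathbf v_A+\mathbf v_B)$ | $\int e^{\mathrm i\mathbf k\cdot\mathbf u_B-\mathrm i(\mathbf q-\mathbf k)\cdot\mathbf v_A}\hat A(\mathbf k)\hat B(\mathbf q-\mathbf k)\,d\mathbf k$ |

The charge-charge term of Eq. (6), written $V\delta\delta$, enters the four linear ladder terms of $\Omega_2$. By Table I, these four contributions add up to the array $\Lambda(V,t)$ with

$$\hat\Lambda_{\alpha\beta}(\mathbf q)=\int(e^{\mathrm i\mathbf k\cdot\mathbf u}-1)(e^{-\mathrm i\mathbf k\cdot\mathbf v}-1)\,\hat V(\mathbf k)\,\hat t_{\alpha\beta}(\mathbf q-\mathbf k)\,d\mathbf k.\tag{10}$$

We always evaluate them in this combined form, because their cancellation is needed at $\mathbf q=0$.

We now bound the terms of Eq. (8). The first step shows that convolution does not narrow the cone.

**Lemma 1.** *Let $\kappa>0$, and let $f_1,f_2$ be periodic, holomorphic and $O(\sigma^{-2})$ on $D_\kappa$. Then $f_1*f_2$ extends holomorphically to $D_\kappa$. At $\mathbf q\in D_\kappa$ it equals an integral of $f_1(\mathbf k)f_2(\mathbf q-\mathbf k)$ over $\operatorname{Re}\mathbf k$, with a Jacobian of modulus at most 2. Almost everywhere on this contour, $\mathbf k$ and $\mathbf q-\mathbf k$ lie in $D_\kappa$ and*

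$$|\operatorname{Im}\mathbf k|+|\operatorname{Im}(\mathbf q-\mathbf k)|=|\operatorname{Im}\mathbf q|.$$

*Proof.* Fix a real $\mathbf q_0$ with $\sigma_0=\sigma(\mathbf q_0)>0$, and set

$$\psi(\mathbf x)=\frac{\sigma(\mathbf x)}{\sigma(\mathbf x)+\sigma(\mathbf q_0-\mathbf x)}.$$

The denominator is at least $\sigma_0$. Hence $\psi\le\sigma(\mathbf x)/\sigma_0$, $1-\psi\le\sigma(\mathbf q_0-\mathbf x)/\sigma_0$, and $\psi$ has Lipschitz constant at most $1/\sigma_0$. On the convex set $|\operatorname{Im}\boldsymbol\zeta|<\frac\kappa2(\sigma_0-|\operatorname{Re}\boldsymbol\zeta|)$ define

$$H(\mathbf q_0+\boldsymbol\zeta)=\int f_1(\mathbf x+\psi\boldsymbol\zeta)\,f_2\big(\mathbf q_0-\mathbf x+(1-\psi)\boldsymbol\zeta\big)\,(1+\boldsymbol\zeta\cdot\nabla\psi)\,d\mathbf x.$$

The first argument has $\sigma\ge\sigma(\mathbf x)(1-|\operatorname{Re}\boldsymbol\zeta|/\sigma_0)$ and imaginary part at most $\sigma(\mathbf x)|\operatorname{Im}\boldsymbol\zeta|/\sigma_0$. It therefore lies in $D_\kappa$, and the same holds for the second. Dominated convergence shows that $H$ is holomorphic.

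For real $\boldsymbol\zeta$, the map $\mathbf x\mapsto\mathbf x+\psi\boldsymbol\zeta$ is a bi-Lipschitz bijection of the zone, so $H=f_1*f_2$ there. Extensions from different $\mathbf q_0$ agree, since their domains overlap in convex sets containing real points. Taking $\boldsymbol\zeta=\mathrm i\operatorname{Im}\mathbf q$ gives the stated contour. ∎

**Lemma 2.** *For $0\le\kappa\le\kappa_0$ the following maps are bounded:*

*(a) $X\cdot X\to X$ and $Z_1\cdot X\to Z_2$;*

*(b) $X\cdot Z_2^x\to X$ and $Z_1\cdot Z_2^x\to Z_1$;*

*(c) $\circ$ and $\diamond$, from $X\times X$, $Z_1\times X$ and $X\times Z_1$ to $X$;*

*(d) $\Lambda(V,\cdot):X\to X$, with norm at most $C\sup\sigma^2|\hat V|$;*

*(e) $\operatorname{Tr}:Z_2\to\mathcal M$, the map $(A,M)\mapsto A[M]$ from $X\times\mathcal M$ to $\mathcal M$, and transposition and multiplication by $\mathcal M$ on each of $X,Z_1,Z_2$.*

*Proof.* Input labels determine output labels. It therefore suffices to bound each contribution by a constant times the product of the input summands in Eq. (3).

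(a) The phase has modulus at most $e^{h|\mathbf u_B|}$. Since $h\le\kappa-h$,

$$(\kappa-h)(|\mathbf u_A|+|\mathbf v_B|)+h|\mathbf u_B|\le(\kappa-h)(\ell_A+\ell_B).$$

The output weight is at most the product of the input weights. For $Z_1\cdot X$ this uses $\sigma\langle\mathbf v_B\rangle\le1+\sigma|\mathbf v_B|$.

(b) The output weight is at most $w_A\langle\mathbf u_B\rangle\langle\mathbf v_B\rangle$. The output exponent, including the phase, is at most $(\kappa-h)\ell_A+\kappa\ell_B$. Now apply Eq. (4) to $B$.

(c) Use Lemma 1, or the real contour if $\mathbf q$ is real. Let $\sigma_1,h_1$ refer to $\mathbf k$ and $\sigma_2,h_2$ to $\mathbf q-\mathbf k$. Then $h=h_1+h_2$ and $\sigma\le\sigma_1+\sigma_2$. Both phases have modulus at most $e^{h_1\ell_B+h_2\ell_A}$, and

$$(\kappa-h)(\ell_A+\ell_B)+h_1\ell_B+h_2\ell_A=(\kappa-h_1)\ell_A+(\kappa-h_2)\ell_B.\tag{11}$$

So nothing is lost in the exponent.

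Put $S=\sigma_1^{-1}+\sigma_2^{-1}$. The integral of $S^2$ is bounded uniformly in $\mathbf q$, so it remains to show $w_{\rm out}\le S^2w_Aw_B$. For $X\times X$, including $\mathbf q=0$, this follows from

$$1+|\mathbf u_A|+|\mathbf u_B|\le S\,(1+\sigma_1|\mathbf u_A|)(1+\sigma_2|\mathbf u_B|)$$

and its analogue for $\mathbf v$. For $Z_1\times X$ and $\mathbf q\ne0$, use

$$1+\sigma|\mathbf u_A+\mathbf u_B|\le\langle\mathbf u_A\rangle(1+\sigma_1/\sigma_2)(1+\sigma_2|\mathbf u_B|)$$

and its analogue. They give the ratio $\sigma_1^{-1}(1+\sigma_1/\sigma_2)^2\le S^2$. At $\mathbf q=0$ use $1+\ell\le(1+\ell_A)(1+\ell_B)\le w_Aw_B/(\sigma_1\sigma_2)$. The case $X\times Z_1$ is symmetric.

(d) For $\mathbf q\ne0$, the two brackets in Eq. (10) together are at most $4e^{h_1\ell}$, and $(\kappa-h)\ell+h_1\ell=(\kappa-h_2)\ell$. The weight ratio, with $\hat V$ included, is at most $\sigma_1^{-2}(1+\sigma_1/\sigma_2)^2=S^2$.

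At $\mathbf q=0$ we have $\sigma_1=\sigma_2$, and by symmetry we may take $|\mathbf u|\ge|\mathbf v|$. Equation (5) bounds the ratio by

$$\frac{16(1+\ell)|\mathbf u||\mathbf v|}{(1+\sigma_1|\mathbf u|)^2(1+\sigma_1|\mathbf v|)^2}\le\frac{32|\mathbf v|}{\sigma_1^2(1+\sigma_1|\mathbf v|)^2}.$$

Its integral is at most $C\int_0^\infty|\mathbf v|(1+y|\mathbf v|)^{-2}dy\le C$.

(e) The trace sends the value $A_{\alpha\beta}(\mathbf v)$ to the displacement $\mathbf u+\mathbf v$, so Eq. (4) applies. The bound on $A[M]$ follows from the weight $1+\ell$ at $\mathbf q=0$. Transposition is an isometry. Multiplication by $M$ shifts $\mathbf u$ by $\mathbf u_M$ and introduces at most a phase $e^{\mathrm i\mathbf q\cdot\mathbf u_M}$. This costs a factor of at most $\langle\mathbf u_M\rangle e^{\kappa|\mathbf u_M|}$. ∎

**Lemma 3.** *The following are polynomials in $\tau\in\mathcal M$ with bounded coefficients:*

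- *$g_0$, $\tilde g_{vo,vo}$ and $\tilde g_{vo,ov}$, with values in $X$;*
- *$\tilde g_{vv,ov}$ and $\tilde g_{ov,oo}$, with values in $Z_1$;*
- *the blocks $(vv,vv)$, $(oo,oo)$ and $(vv,oo)$ of $\tilde g-V\delta\delta$, with values in $Z_1$;*
- *$g[\tau]$, with values in $\mathcal M$.*

*Proof.* Dress each term of Eq. (6). At a neutral end, dressing is multiplication by $1\pm\tau$. As in Lemma 2(e), it preserves summability with the weight $\langle\mathbf u\rangle e^{(\kappa-h)|\mathbf u|}$ and leaves the power of $\sigma$ in Eq. (7) unchanged.

At a charged end the term quadratic in $\tau$ vanishes, because $\tau$ has only a vo block. Thus $\delta_\alpha$ becomes

$$\delta_\alpha+\tau_\alpha(e^{\pm\mathrm i\mathbf q\cdot\mathbf u}-1).$$

This equals $\delta_\alpha$ on the blocks vv and oo, and it vanishes on ov. On vo it vanishes at $\mathbf q=0$. Elsewhere, Eq. (5) bounds its product with $(1+\sigma|\mathbf u|)e^{(\kappa-h)|\mathbf u|}$ by $4\sigma|\mathbf u|e^{\kappa|\mathbf u|}|\tau_\alpha|$.

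Each charged vo end therefore cancels one power of $\sigma^{-1}$ in Eq. (7), which proves the first item. In the next two items only terms with at most one charged end remain, and these are $O(\sigma^{-1})$. The last item is Eq. (7) at $\mathbf q=0$. ∎

Let $\mathcal B_\kappa$ be the Banach space of amplitudes $x=(\tau,t)$ with $\tau\in\mathcal M$ and $t=t^T\in X$. Multiply out the sums in Eqs. (8) and (9), separate $\Lambda(V,t)$, and use

$$(A\cdot B)^T=B^T\cdot A^T,\qquad(A^x)^T=(A^T)^x.$$

Every term is then a composition of the maps in Lemmas 2 and 3, with $g$ and $J$ regarded as elements of $Z_2$. Hence *$\Omega=(\Omega_1,\Omega_2)$ is a polynomial map of $\mathcal B_\kappa$ into itself with bounded multilinear coefficients*, for every $0\le\kappa\le\kappa_0$. The energy is a bounded polynomial on the same spaces.

**The iteration.** Let $\Omega^\lambda$ denote $\Omega$ with $g$ replaced by $\lambda g$ at fixed $F$. Consider

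$$x_0=0,\qquad x_{n+1}=x_n-\eta\,\Omega^{\lambda_n}(x_n),\tag{12}$$

where $\lambda_n=1$ for all but finitely many $n$. Besides Eq. (1) and the gap, we need one hypothesis.

> **(S)** For some $\eta>0$ and some such sequence $\lambda_n$, the iterates converge in $\mathcal B_0$ to a point $x_*$, and $1-\eta\,\Omega'(x_*)$ has spectral radius less than 1 on $\mathcal B_0$.

The limit solves the CCSD equations. The space $\mathcal B_0$ imposes no smoothness in the momentum transfer and no exponential decay.

**Lemma 4.** *Suppose there is a continuous branch $x(\lambda)\in\mathcal B_0$ of zeros of $\Omega^\lambda$, for $0\le\lambda\le1$, with $x(0)=0$. Suppose its Jacobians have their spectra in the open right half-plane. Then (S) holds with $x_*=x(1)$. In particular, (S) holds whenever $g$ is multiplied by a sufficiently small constant.*

*Proof.* By upper semicontinuity, the spectra lie in one compact subset of the half-plane. One small $\eta$ therefore makes all the spectral radii less than 1.

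Each $\lambda_0$ then has a neighbourhood of values $\lambda$ for which $x-\eta\Omega^\lambda(x)$ contracts a fixed ball about $x(\lambda_0)$, in an equivalent norm, with $x(\lambda)$ in its interior. Cover $[0,1]$ by finitely many such neighbourhoods. Finitely many iterations in each lead into the next ball, and this gives (S).

At $\lambda=0$ the map $\Omega^0$ is linear. Let $\epsilon_F$ be the middle of the gap. For $y\ge0$, the operator $e^{-y\Omega^0}$ multiplies each virtual index by $e^{-y(F_{vv}-\epsilon_F)}$ and each occupied index by $e^{y(F_{oo}-\epsilon_F)}$.

By Duhamel's formula, the Bloch matrices of these factors and their first five derivatives are bounded by $C(1+y)^5e^{-y\Delta/2}$. Their $\mathcal M$ norms at $\kappa=0$ are therefore at most $Ce^{-y\Delta/4}$. The spectrum of $\Omega^0$ thus has real part at least $\Delta/2$. The implicit function theorem and upper semicontinuity give the required branch for small $\lambda$. ∎

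The spectrum of the Jacobian is what equation-of-motion theory interprets as excitation energies. Lemma 4 thus covers any coupling strength at which no instability has been met on the way from Hartree-Fock.

## IV. Results and discussion

We first show that stability implies analyticity.

**Theorem 1.** *Assume (S). There are $\kappa_*>0$ and $\theta<1$ such that $x_*\in\mathcal B_{\kappa_*}$ and $\|x_n-x_*\|_{\kappa_*}\le C\theta^n$.*

*Proof.* All iterates lie in $\mathcal B_{\kappa_0}$, though their norms there may grow. For $0<\omega<1$ define on this space

$$N_\omega(x)=\inf\sum_j\|y_j\|_0^{1-\omega}\|y_j\|_{\kappa_0}^{\omega},$$

where the infimum is over finite decompositions $x=\sum_jy_j$. Suppose a multilinear map has norm $L_0$ for $\|\cdot\|_0$ and $L_1$ for $\|\cdot\|_{\kappa_0}$. Decomposing each argument shows that its norm for $N_\omega$ is at most $L_0^{1-\omega}L_1^\omega$.

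*Step 1: $\|x\|_{\kappa_*}\le C_\omega N_\omega(x)$ for $\kappa_*=\omega\kappa_0/4$.* It suffices to bound $\|y\|_{\kappa_*}$ by $C_\omega\|y\|_0^{1-\omega}\|y\|_{\kappa_0}^\omega$.

A doubles component of $y$ is bounded on $D_{\kappa_0}$ by $m_1=\|y\|_{\kappa_0}e^{-\kappa_0\ell/2}$. On real momenta it is bounded by $m_0=\min(\|y\|_0,m_1)$. Let $\mathbf q=\mathbf q_0+\mathrm ih\mathbf e\in D_{\kappa_*}$, with $\mathbf e$ a real unit vector.

The disc $\mathbf q_0+\zeta\mathbf e$, $|\zeta|\le r_0=\kappa_0\sigma(\mathbf q_0)/4$, lies in $D_{\kappa_0}$, and $h/r_0<\omega/2$. In the upper half-disc, the arc has harmonic measure $(4/\pi)\arctan(h/r_0)\le\omega$ at $\zeta=\mathrm ih$. The maximum principle for the logarithm of the modulus bounds the component at $\mathbf q$ by

$$m_0^{1-\omega}m_1^\omega\le\|y\|_0^{1-\omega}\|y\|_{\kappa_0}^\omega\,e^{-2\kappa_*\ell}.$$

The same bound holds directly for the singles and for the values at $\mathbf q=0$. It is summable against $\langle\mathbf u\rangle\langle\mathbf v\rangle e^{\kappa_*\ell}$, which proves Step 1.

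*Step 2: contraction.* Let $\Phi(x)=x-\eta\Omega(x)$. By (S), some iterate $\Psi=\Phi^m$ has $\|\Psi'(x_*)\|_0\le1/8$. Expand this polynomial about a late iterate:

$$\Psi(x_N+y)-x_N=T_0+T_1y+\sum_{j\ge2}T_j(y,\dots,y).$$

As $N\to\infty$ we have $\|T_0\|_0\to0$, and eventually $\|T_1\|_0\le1/4$. Also $\sum_{j\ge2}j\|T_j\|_0\le b$, with $b\ge1$ independent of $N$. Put $r_1=1/(8b)$. Fix $N$ so large that these bounds hold, $\|T_0\|_0\le r_1/8$, and $\lambda_n=1$ for $n\ge N$.

For this $N$, the finitely many $T_j$ are bounded on $\mathcal B_{\kappa_0}$. For small enough $\omega$, the three bounds therefore hold for $N_\omega$ with an extra factor 2. On the ball $N_\omega(y)\le r_1$ the map has Lipschitz constant at most $\frac12+2br_1=\frac34$. It preserves the ball, because $N_\omega(T_0)\le r_1/4$.

Successive differences of $x_N,x_{N+m},x_{N+2m},\dots$ thus decrease geometrically in $N_\omega$. By Step 1 they do so in $\mathcal B_{\kappa_*}$. The other iterates follow, since $\Phi$ is Lipschitz on bounded subsets of that space. ∎

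**Corollary.** *Let $e(\mathbf z)=\sum g(ia,jb)\,\bar t_*(ai,bj)$, where $i$ runs over cell $\mathbf z$, $j$ over cell $0$, and $a,b$ over all virtual orbitals. Then $|e(\mathbf z)|\le C\langle\mathbf z\rangle^{-6}$. The pairs beyond a distance $R$ contribute $O(R^{-3})$.*

*Proof.* By Cauchy's estimates, derivatives of $\hat t_*$ of order $j$ are $O(\sigma^{-j}e^{-c\ell})$. Split the inverse Fourier integral smoothly at $\sigma\sim1/|\mathbf z|$, and integrate the outer part by parts four times. This gives $|t_*|\le Ce^{-c\ell}\langle\mathbf z\rangle^{-3}$.

The same bound holds for $g(ia,jb)=\overline{g(ai,bj)}$, which settles the direct term. The exchange term is exponentially small, because $a$ must be near both $i$ and $j$. ∎

This proves, for converged CCSD pair energies, the decay invoked in Ref. [2] for increments. Theorem 1 also allows the tail to be included at little cost.

**The graded scheme.** Let $\boldsymbol\xi\in[-\frac12,\frac12]^3$ be the coordinates of $\mathbf q$ in a reciprocal basis, and fix an integer $P$. For $j=1,\dots,P$, divide the shell

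$$2^{-j-1}<|\boldsymbol\xi|_\infty\le2^{-j}$$

into 56 equal cubes. Call the remaining set $0<|\boldsymbol\xi|_\infty\le2^{-P-1}$ the core.

On $[-1,1]$ we use the discrete de la Vallée Poussin mean

$$(\mathcal V\varphi)(\cos y)=\frac1{4P}\sum_{j=0}^{4P-1}\varphi(\cos y_j)\,(2\mathcal K_{2P}-\mathcal K_P)(y-y_j),\qquad y_j=\frac{\pi(2j+1)}{4P}.$$

Here $\mathcal K_n(y)=\sum_{|m|<n}(1-|m|/n)e^{\mathrm imy}\ge0$ is Fejér's kernel. The mean uses $2P$ distinct nodes and returns a polynomial of degree less than $2P$. The sum over $j$ integrates trigonometric polynomials of degree less than $4P$ exactly. Hence $\mathcal V$ reproduces polynomials of degree at most $P$, and its norm in the maximum norm is at most 3.

The compression $\Pi$ acts on an array as follows:

1. It applies $\mathcal V$ in each coordinate on each cube.
2. It sets the array to zero on the core and keeps the value at $\mathbf q=0$.
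3. It discards labels with $|\mathbf u|>P$ or $|\mathbf v|>P$.

On one-body matrices only the last step applies.

The scheme runs Eq. (12), applying $\Pi$ to the fixed inputs and after every operation of Lemmas 2 and 3 and every matrix product. After $K$ steps it evaluates Eq. (9) in the same way. Call the result $E_P$.

We count exact arithmetic operations and evaluations of exponentials. Fock elements and values of $\hat g$ and $\hat V$ are input data.

**Theorem 2.** *Assume (S). For every sufficiently small $\vartheta>0$, the scheme with $K=\lfloor\vartheta P\rfloor$ satisfies*

$$|E_P-E_{\rm corr}|\le Ce^{-cP},$$

*with $C,c$ independent of $P$. It uses $N_q=448P^4+1$ momentum transfers, $O(P^{10})$ stored numbers and input data, and $O(P^{23})$ operations. Accuracy $\varepsilon$ therefore requires $O(\log^4(1/\varepsilon))$ momentum transfers and $O(\log^{23}(1/\varepsilon))$ operations.*

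*Proof.* Let $|A|_P$ be the $\kappa=0$ norm with the core left out of the supremum.

*Compression.* On each cube the weights vary by a bounded factor, uniformly in the labels. The domain $D_{\kappa_*}$ contains a complex neighbourhood of each cube whose width is a fixed fraction of its side. The weights vary by a bounded factor on that neighbourhood too.

By Bernstein's theorem [17], a function analytic and bounded by 1 on a fixed complex neighbourhood of $[-1,1]$ lies within $Ce^{-cP}$ of a polynomial of degree $P$. Apply this in each coordinate. The discarded labels contribute at most $e^{-\kappa_*P}\|A\|_{\kappa_*}$. Hence

$$\|\Pi A\|_0\le C|A|_P,\qquad|A-\Pi A|_P\le Ce^{-cP}\|A\|_{\kappa_*}.\tag{13}$$

*One operation.* By Theorem 1 and Lemmas 2 and 3, all exact intermediates of Eq. (12) are bounded in their $\kappa_*$ norms, uniformly in $n$. Let $\mathcal O(A,B)$ be one bilinear operation with exact arguments. Let $A',B'$ be the computed arguments, with errors at most 1, and let $A^c,B^c$ be $A,B$ set to zero on the core. Lemma 2 at $\kappa=0$ gives

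$$\|\mathcal O(A',B')-\mathcal O(A^c,B^c)\|_0\le C\big(|A'-A|_P+|B'-B|_P\big).$$

Outside the core, $\mathcal O(A^c,B^c)$ differs from $\mathcal O(A,B)$ only if the operation contains an integral. The difference then comes from a set of momenta of volume $O(8^{-P})$.

By the proof of Lemma 2, the weighted integrand, summed over labels, is at most $C(\sigma_1^{-2}+\sigma_2^{-2})$. For $\Lambda$ at $\mathbf q=0$, the extra factor $|\mathbf v|$ is absorbed by the exponential decay of the exact amplitudes. The integral of this bound over such a set is $O(2^{-P})$. Together with Eq. (13), this yields

$$|\Pi\mathcal O(A',B')-\mathcal O(A,B)|_P\le C\big(|A'-A|_P+|B'-B|_P+e^{-cP}\big).$$

Linear operations obey the same estimate. So do the polynomials of Lemma 3, which are Lipschitz in $\tau$ on bounded sets.

*Accumulation.* One iteration contains a fixed number of operations. Let $\epsilon_n$ be the error of the $n$th computed iterate in $|\cdot|_P$. There is a constant $\Gamma\ge2$, independent of $n$ and $P$, such that

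$$\epsilon_0=0,\qquad\epsilon_{n+1}\le\Gamma(\epsilon_n+e^{-cP}),$$

as long as $\epsilon_n+e^{-cP}$ stays below a fixed threshold. Take $\vartheta\le c/(2\ln\Gamma)$. For large $P$, induction gives

$$\epsilon_n\le2\Gamma^ne^{-cP}\le2e^{-cP/2}\qquad(n\le K),$$

so the threshold is never reached. Evaluating the energy adds a fixed number of operations. Theorem 1 then gives $|E_P-E_{\rm corr}|\le C(e^{-cP/2}+\theta^K)$, which is the asserted bound after renaming $c$.

*Cost.* There are $56P(2P)^3$ nodes, the point $\mathbf q=0$, and $O(P^6)$ label pairs. Since the computed $\tau$ has range $P$, the required dressed integrals are finite sums of input values with $|\mathbf u|,|\mathbf v|\le3P$.

The ladder products are the most expensive step. For each of $O(P^{12})$ combinations of input labels and $O(P^4)$ nodes, there are $O(P^2)$ pairs of cubes. Each pair contributes integrals over at most eight boxes. The integrand is a product of two tensor polynomials and a plane wave.

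The one-dimensional moments of such an integrand follow in closed form in $O(P^3)$ operations. Contracting them one coordinate at a time takes $O(P^4)$. One iteration thus costs $O(P^{22})$, and there are $O(P)$ iterations. ∎

**Table II.** Convergence to the infinite crystal in a fixed basis.

| Approach | Error | Work for accuracy $\varepsilon$ | Status |
|---|---|---|---|
| Increments within distance $R$ [2] | $R^{-3}$ | of order $\varepsilon^{-1}$ pair increments | physical argument |
| Uniform mesh [4–6] | $N_k^{-1}$ | $\varepsilon^{-4}$ | proved for CCD at fixed iteration number, and at convergence under further assumptions |
| Graded mesh (Theorem 2) | $\exp(-cN_q^{1/4})$ | $\log^{23}(1/\varepsilon)$ | proved for converged CCSD under (S), which holds at weak coupling |

Table II compares the three approaches. Extrapolating away any fixed number of algebraic error terms would still leave a cost that is a power of $1/\varepsilon$. The graded scheme also needs no saturated clusters, so it has no transferability error. Since the free-atom calculations are finite, Theorem 2 applies directly to the correlation contribution to the cohesive energy.

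The result has three limitations.

- Hypothesis (S) has not been verified for a particular III-V compound at full interaction strength. The admissible $\eta$, $\lambda_n$ and $\vartheta$ depend on the crystal.
- The exponent 23 comes from evaluating every sum directly. We do not claim that this version beats existing codes at present accuracies.
- The target is CCSD in a given basis. The basis-set error, which Ref. [2] regarded as probably the largest, is unchanged, and so is the error from higher excitations. The percentages of Refs. [2,4] are therefore not revised here.

## V. Conclusions

We have shown that stable CCSD amplitudes of a Coulomb insulator are exponentially localized within each electron-hole pair and analytic in a cone of momentum transfers. The proof includes single excitations and the charged ladder terms, and it assumes no point symmetry. It follows that the correlation energy per cell of the infinite crystal can be computed with an error exponentially small in one resolution parameter, at a cost polynomial in that parameter. The inverse-volume error of distance cutoffs and uniform meshes is thus avoidable. An efficient implementation, and its application to the III-V compounds, remain to be done.
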